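\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
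\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Relative semiampleness and thickenings of fibres]{Relative semiampleness and thickenings of fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in characteristic zero, a line bundle which is semiample on every thickening of a single fibre of a proper morphism is semiample near that fibre. In residue characteristic $p>0$, semiampleness on a fibre yields a base point free power on its $n$-th thickening whose exponent has $p$-adic valuation $O(n)$. We prove that any sublinear bound forces semiampleness over the adjacent characteristic zero locus. This replaces the global hypothesis in Witaszek's criterion for relative semiampleness by an infinitesimal one, over any Noetherian base.
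\end{abstract}

\maketitle

\section{Introduction}

This article continues the study of fibrewise criteria for semiampleness carried out in \cite{CT} and \cite{Wit}. We describe the global result first. Readers who care mainly about deformations of a single fibre will find the local statements in Subsection \ref{ss:single}.

To construct a morphism from a line bundle, one has to know that the line bundle is \emph{semiample}, meaning that a positive power of it is base point free. In a family, one would like to check this on the fibres. The difficulty is that sections on a fibre need not extend. In positive characteristic, Cascini and Tanaka overcame it for projective morphisms by means of Frobenius and Keel's theorem (\cite{Keel}, \cite[Theorem 1.1]{CT}); the numerically trivial case is also due to Bhatt and Scholze (\cite{BS}). Witaszek then extended their result to mixed characteristic.

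\begin{theorem}[{\cite[Theorem 1.2]{Wit}}]\label{thm:Wit}
Let $X\to S$ be a proper morphism with $S$ excellent, and let $L$ be a line bundle on $X$. Suppose that $L$ is semiample on all fibres of positive characteristic and that $L|_{X_{\bQ}}$ is semiample over $S_{\bQ}$. Then $L$ is semiample over $S$.
\end{theorem}

\noindent The subscript $\bQ$ denotes base change along $\bZ\to\bQ$. The second hypothesis is not fibrewise, and when $S$ is of characteristic zero it coincides with the conclusion. It cannot be replaced by semiampleness on the fibres over $S_{\bQ}$ (see \cite[Section 7]{CT} or Example \ref{ex:pinch}).

Our goal is to replace it by a condition on Artinian base changes. For $s\in S$ and $n\geq 1$, set $X_{s,n}=X\times_S\Spec(\cO_{S,s}/\fm_s^n)$. Let $p\geq 0$ be the residue characteristic of $s$ and let $v_p$ be the $p$-adic valuation, with the convention that $v_0(m)=0$ for all $m\geq 1$. Define
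\[
e_s(n)=\inf\{\,v_p(m)\mid m\geq 1,\ L^m|_{X_{s,n}}\text{ is base point free}\,\},
\qquad
\lambda_s=\liminf_{n\to\infty}\frac{e_s(n)}{n},
\]
where $\inf\emptyset=\infty$. If $p=0$, then $\lambda_s=0$ says exactly that $L$ is semiample on every $X_{s,n}$. If $p>0$ and $L|_{X_s}$ is semiample, then taking $p$-th powers of sections gives $\lambda_s\leq 1$ (Lemma \ref{lem:automatic}).

\begin{theorem}\label{thm:main}
Let $X\to S$ be a proper morphism with $S$ Noetherian, and let $L$ be a line bundle on $X$. Then $L$ is semiample over $S$ if and only if
\begin{enumerate}
\item $L|_{X_s}$ is semiample for every $s\in S$ of positive residue characteristic, and
\item every point of $S_{\bQ}$ specialises to some point $s\in S$ with $\lambda_s=0$.
\end{enumerate}
\end{theorem}

\noindent A point counts as a specialisation of itself, so this contains Theorem \ref{thm:Wit}. Condition (2) may be tested at the closed points of $S_{\bQ}$. It may equally be tested at the closed points of $S$; for $S$ of finite type over $\bZ$, the criterion then involves no point of characteristic zero at all. We single out two cases.

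\begin{corollary}\label{cor:main}
Let $X\to S$ and $L$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $S$ is a $\bQ$-scheme, then $L$ is semiample over $S$ if and only if $L|_{X_{s,n}}$ is semiample for all closed points $s\in S$ and all $n$.
\item Let $S$ be the spectrum of a mixed characteristic discrete valuation ring with closed point $s$, and suppose that $L|_{X_s}$ is semiample. Then either $L$ is semiample, or there is $c>0$ such that $cn\leq e_s(n)\leq n+e_s(1)$ for all $n\gg0$.
\end{enumerate}
\end{corollary}

The criterion is sharp in the following senses. No fixed order of thickening suffices in characteristic zero. The condition $\lambda_s=0$ cannot be relaxed to $\lambda_s\leq c$ for any absolute constant $c>0$. The non-closed points cannot be omitted from (1). See Examples \ref{ex:elliptic} and \ref{ex:pinch}. We do not determine the value of $\lambda_s$ when it is positive. Theorem \ref{thm:Wit} is an input to our proof and is not reproved here.

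\subsection{Semiampleness near a single fibre}\label{ss:single}

If a \emph{fixed} power of $L$ is base point free on all the $X_{s,n}$, then it is base point free near $X_s$ by the theorem on formal functions. When the power depends on $n$, the sections on $X_s$ which extend to $X_{s,n}$ form a decreasing sequence of graded rings, and a priori nothing of positive degree need survive. In residue characteristic $p>0$ this does happen. We show that growing divisibility of the exponent by $p$ is the only possible cause.

\begin{theorem}\label{thm:single}
Let $X\to S$ be a proper morphism with $S$ Noetherian, let $L$ be a line bundle on $X$, and let $s\in S$. Then $L$ is semiample over a neighbourhood of $s$ if and only if the function $e_s$ is bounded.

In particular, if $s$ has residue characteristic zero and $L|_{X_{s,n}}$ is semiample for every $n$, then $L$ is semiample over a neighbourhood of $s$.
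\end{theorem}

\noindent Nothing is assumed about the other fibres, and $X$ need not be flat, reduced, or projective. The proof uses that the section rings of the $X_{s,n}$ all have the same underlying spectrum. Although they shrink, their residue fields stabilise, and this is enough for a Noetherian induction on the obstructions.

For the characteristic zero locus, boundedness can be weakened all the way to sublinear growth.

\begin{theorem}\label{thm:gap}
In the setting of Theorem \ref{thm:single}, suppose that $\lambda_s=0$. Then $L$ is semiample over $\Spec(\cO_{S,s}\otimes\bQ)$.
\end{theorem}

Theorem \ref{thm:single} reduces this to the case of a $p$-adic discrete valuation ring, and then to finding one or two sections on the generic fibre. If the generic fibre is reduced, we show by Newton's method that the residue fields above either stabilise or drop at bounded intervals. This is a non-linear form of the familiar fact that a $p$-adic Lie group has no small finite subgroups. If it is not reduced, the obstruction is a derivation, and we turn approximate solutions of the resulting differential equation into exact ones.

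A different criterion for lifting semiampleness through a thickening was recently proven over $\bC$ by Hu, Liu, and Shen (\cite{HLS}). It assumes that a fixed power of $L$ is trivial on analytic neighbourhoods of the fibres of the expected contraction. We do not use it.

\section{Preliminaries}

Relative semiampleness is stable under base change and descends along faithfully flat morphisms of Noetherian bases (\cite[Lemma 2.12]{CT}). By properness, it holds over a neighbourhood of $s$ if and only if it holds over $\cO_{S,s}$. Over a local base, a line bundle which is nef on the closed fibre is nef on all fibres (\cite[Lemma 2.6]{CT}). We often denote pullbacks of $L$ by the same letter.

\subsection{Section rings}

Let $X$ be proper over a Noetherian ring $A$. For a line bundle $L$ and a coherent sheaf $\cF$, put
\[
H^i_*(\cF)=\bigoplus_{m\geq0}H^i(X,\cF\otimes L^m),\qquad R(X)=H^0_*(\cO_X),\qquad V(X)=\Spec_X\bigoplus_{m\geq0}L^m .
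\]

\begin{lemma}\label{lem:finite}
Suppose that $g_1,\dots,g_r$ generate $L^m$, where $m\geq1$.
\begin{enumerate}
\item Each $H^i_*(\cF)$ is a finite $A[g_1,\dots,g_r]$-module. In particular, $R(X)$ is a finitely generated $A$-algebra.
\item If $X'\subseteq X$ is defined by a nilpotent ideal, then $\Spec R(X')\to\Spec R(X)$ is a finite universal homeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The $g_i$ define a finite morphism $V(X)\to X\times_A\bA^r_A$. Thus $V(X)\to\bA^r_A$ is proper, and (1) is the finiteness of the cohomology of the pullback of $\cF$ to $V(X)$. The Stein factorisation $V(X)\to\Spec R(X)$ has non-empty connected geometric fibres, and so the same is true of $V(X')\to\Spec R(X)$. The latter fibres surject onto the geometric fibres of the finite morphism $\Spec R(X')\to\Spec R(X)$, which are therefore single points. This proves (2).
\end{proof}

Let $D$ be a non-negatively graded domain of dimension $d$, finitely generated over a field $k$, with $D_0$ finite over $k$. Set $H_D(t)=\sum_m(\dim_kD_m)t^m$. Then $\deg D:=\lim_{t\to1}(1-t)^dH_D(t)$ is a positive rational number.

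\begin{lemma}\label{lem:degree}
If $D$ is finite over a $k$-subalgebra $D'$ generated by elements of degree $m\geq1$, then $m^d\deg D$ is an integer multiple of $[\Frac D:\Frac D']$.
\end{lemma}

\begin{proof}
We have $\deg D=[\Frac D:\Frac D']\deg D'$. Moreover $H_{D'}(t)=q(t^m)/(1-t^m)^d$ for some $q\in\bZ[t]$, so $m^d\deg D'=q(1)$ is an integer.
\end{proof}

\subsection{Thickenings of a fibre}\label{ss:thick}

Now let $(A,\fm,\kappa)$ be a Noetherian local ring of residue characteristic $p\geq0$, and let $X$ be proper over $A$. We drop the closed point from the notation and write $X_n$, $e(n)$, and $\lambda$. The function $e$ is non-decreasing. If $A\to A'$ is a local homomorphism of Noetherian local rings and $X'$ is a proper $A'$-scheme with an $A$-morphism to $X$, then $X'_n$ maps to $X_n$. Hence the values of $e$ and $\lambda$ for $X'/A'$ are at most those for $X/A$.

\begin{lemma}\label{lem:automatic}
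If $p>0$, then $e(n+1)\leq e(n)+1$. If moreover $pA=0$, then $e(pn)\leq e(n)+1$.
\end{lemma}

\begin{proof}
The $p$-th powers of local lifts of a section on $X_n$ agree on $X_{n+1}$. They agree on $X_{pn}$ if $pA=0$.
\end{proof}

For the rest of this subsection, assume that every $L|_{X_n}$ is semiample. Set $R_n=R(X_n)$ and $B_n=\im(R_n\to R_1)$. The modules $H^0(X_n,L^m)$ have finite length, so for each $m$ they satisfy the Mittag-Leffler condition. The theorem on formal functions then gives
\begin{equation}\label{eq:formal}
\bigcap_{n\geq1}B_n=\im\big(R(X)\to R_1\big).
\end{equation}

By Lemma \ref{lem:finite}, we may identify the topological spaces $\Spec R_n$. For a point $\fp$ of this space, let $F_n(\fp)$ be the residue field of $R_n$ at $\fp$. Then $F_1(\fp)\supseteq F_2(\fp)\supseteq\cdots$ is a chain of finite purely inseparable extensions.

\begin{lemma}\label{lem:residue}\leavevmode
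\begin{enumerate}
\item If $p>0$ and $\fp$ is homogeneous, then there is a constant $c$ such that
\[
\log_p[F_1(\fp):F_n(\fp)]\leq \dim(R_1/\fp)\,e(n)+c\quad\text{for all }n.
\]
\item If $e$ is bounded, then the chain $F_n(\fp)$ stabilises for every $\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Set $D=R_1/\fp$ and $d=\dim D$. Choose $m$ with $v_p(m)=e(n)$ such that $L^m|_{X_n}$ is base point free. Then $D$ is finite over the $\kappa$-algebra generated by the image of $(B_n)_m$. By Lemma \ref{lem:degree}, the integer $[F_1(\fp):F_n(\fp)]$, which is a power of $p$, divides $m^d\deg D$. We can take $c=v_p(\deg D)$.

(2) This is clear if $p=0$. Otherwise, let $\fp^*$ be the prime generated by the homogeneous elements of $\fp$, and let $D^{(n)}$ be the image of $R_n$ in $R_1/\fp^*$. By (1), the finite graded extension $D^{(n+1)}\subseteq D^{(n)}$ is birational for $n\gg0$. Its conductor then contains a non-zero homogeneous element. Such an element does not lie in $\fp/\fp^*$, and so $F_{n+1}(\fp)=F_n(\fp)$.
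\end{proof}

Let $\cI=\fm\cO_X$, with $\cI^i=\cO_X$ for $i\leq0$. For $j\geq0$ and $n\geq1$, define the graded $R_n$-module
\[
M^j_n=\im\Big(H^1_*(\cI^j/\cI^{j+1})\to H^1_*(\cI^{j+1-n}/\cI^{j+1})\Big).
\]
There are natural $R_{n+1}$-linear surjections $M^j_n\to M^j_{n+1}$.

\begin{lemma}\label{lem:obstruction}
As graded $R_{n+1}$-modules, $B_n/B_{n+1}\simeq\ker(M^n_n\to M^n_{n+1})$.
\end{lemma}

\begin{proof}
Consider the connecting maps $\partial\colon R_n\to H^1_*(\cI^n/\cI^{n+1})$ and $\partial'\colon R_1\to H^1_*(\cI/\cI^{n+1})$ for lifting sections to $X_{n+1}$. The kernel of $H^1_*(\cI^n/\cI^{n+1})\to H^1_*(\cO_{X_{n+1}})$ is $\partial(R_n)$. So the kernel in the statement is the image of $\partial(R_n)$ in $H^1_*(\cI/\cI^{n+1})$, which is $\partial'(B_n)$ by functoriality. Finally, $\ker\partial'=B_{n+1}$.
\end{proof}

\subsection{Recollection of some results on discrete valuation rings}\label{ss:dvr}

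Let $A$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformiser $\varpi$, fraction field $K$, and algebraically closed residue field $\kappa$.

\begin{theorem}[{Reduced fibre theorem, \cite[Theorem $2.1'$]{BLR}}]\label{thm:BLR}
Let $X$ be flat and proper over $A$ with $X_K$ reduced. After replacing $K$ by a finite extension, there is a finite morphism $X'\to X$ which is an isomorphism on generic fibres, and such that $X'$ is flat over $A$ with reduced special fibre.
\end{theorem}

We also need three standard facts, in which residue fields other than $\kappa$ may be imperfect.
\begin{enumerate}
\item[(V1)] For every field extension $F/\kappa$ there is a complete discrete valuation ring $C(F)\supseteq A$ with uniformiser $\varpi$ and residue field $F$. It is formally smooth over $A$ for the $\varpi$-adic topology (\cite[Theorems 28.10 and 29.1]{Mat}).
\item[(V2)] A finite Galois extension $\tilde Q/Q$ of complete discretely valued fields of residue characteristic $p$ has an intermediate field $T$ such that the residue extension of $T/Q$ is separable and $\Gal(\tilde Q/T)$ is a $p$-group (\cite[Chapter II, \S9]{Neu}).
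\item[(V3)] A finite extension $C\subseteq C'$ of complete discrete valuation rings of characteristic zero is a complete intersection. Hence its different, defined by the trace, is the zeroth Fitting ideal of $\Omega_{C'/C}$, and in particular it annihilates $\Omega_{C'/C}$ (\cite[\S10]{Kunz}).
\end{enumerate}

\section{Section rings along a single fibre}

In this section we prove Theorem \ref{thm:single}. The key is an ascending chain condition which survives when the ring of scalars shrinks. It is close in spirit to Gulliksen's ordinal-valued length (\cite{Gul}).

\begin{lemma}\label{lem:chain}
Let $\Lambda_1\leftarrow\Lambda_2\leftarrow\cdots$ be finite homomorphisms of Noetherian rings inducing homeomorphisms on spectra. Suppose that, at each point of the common spectrum, the residue fields of $\Lambda_n$ and $\Lambda_{n+1}$ coincide for $n\gg0$. Let $M_n$ be finite $\Lambda_n$-modules with $\Lambda_{n+1}$-linear surjections $M_n\to M_{n+1}$. Then these surjections are bijective for $n\gg0$.
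\end{lemma}

\begin{proof}
The stalks and the support of a $\Lambda_n$-module do not change when it is regarded as a $\Lambda_{n+1}$-module. Set $K_n=\ker(M_n\to M_{n+1})$. Let $W$ be minimal among the closed subsets which contain $\Supp K_n$ for all $n\gg0$. Suppose that $W\neq\emptyset$, and let $y$ be a generic point of $W$.

Let $N_n\subseteq M_n$ consist of the elements supported in $W$. For $n\gg0$, the map $M_n\to M_{n+1}$ is bijective on stalks outside $W$, so the sequence
\[
0\to K_n\to N_n\to N_{n+1}\to0
\]
is exact. The stalk $(N_n)_y$ has finite length. By the assumption on residue fields, this length is the same over $(\Lambda_n)_y$ and over $(\Lambda_{n+1})_y$ for $n\gg0$. Thus the lengths are eventually non-increasing, and $(K_n)_y=0$ for all $n\geq n_0$, for some large $n_0$.

Set $N'_n=\ker(N_n\to(N_n)_y)$. For $n\geq n_0$, we have $K_n\subseteq N'_n$, and $N'_n\to N'_{n+1}$ is surjective because $(N_n)_y\simeq(N_{n+1})_y$. Hence $\Supp K_n\subseteq\Supp N'_{n_0}$ for all $n\geq n_0$. The latter is a closed subset of $W$ which does not contain $y$, contradicting the minimality of $W$.
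\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
If $L^m$ is relatively base point free near $s$, then $e_s\leq v_p(m)$. Conversely, suppose that $e_s$ is bounded. We may assume that $S=\Spec A$ is local with closed point $s$, and we use the notation of Subsection \ref{ss:thick}.

Choose generators $a_1,\dots,a_h$ of $\fm$, and set
\[
\Lambda_n=R_n[x_1,\dots,x_h],\qquad M_n=\bigoplus_{j\geq0}M^j_n,
\]
where $x_i$ acts by the multiplication maps $a_i\colon M_n^j\to M_n^{j+1}$. The sheaf $\bigoplus_j\cI^j/\cI^{j+1}$ is a quotient of $\cO_{X_1}[x_1,\dots,x_h]$. Applying Lemma \ref{lem:finite} to $X_1\times_\kappa\bA^h_\kappa$ over $\bA^h_\kappa$, we see that $M_1$ is finite over $\Lambda_1$. So $M_1$, and also its quotient $M_n$, is finite over $\Lambda_n$.

The maps $\Lambda_{n+1}\to\Lambda_n$ induce finite universal homeomorphisms. At a point lying over $\fp\in\Spec R_1$, the residue field of $\Lambda_n$ is generated by $F_n(\fp)$ and the images of the $x_i$. These fields stabilise by Lemma \ref{lem:residue}(2). Lemmas \ref{lem:chain} and \ref{lem:obstruction} now give an $n_0$ such that $B_n=B_{n_0}$ for all $n\geq n_0$.

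Choose $m$ such that $L^m|_{X_{n_0}}$ is base point free. The elements of $(B_{n_0})_m$ generate $L^m|_{X_1}$, and they lift to $X$ by \eqref{eq:formal}. So the base locus of $L^m$ misses the closed fibre, and it is empty by properness.
\end{proof}

The following consequence will drive the induction in the next section. Its proof combines Theorem \ref{thm:single} with the well-known method of lifting sections from a thickened base locus by Fujita vanishing (cf.\ \cite{Keel}, \cite{Bir}). We recall the vanishing theorem of \cite{Fuj}: if $H$ is ample on a projective scheme $T$ over an algebraically closed field, then for $k\gg0$ we have $H^1(T,H^k\otimes N)=0$ for all nef line bundles $N$ simultaneously.

\begin{proposition}\label{prop:pencil}
Let $Y$ be a proper scheme over an algebraically closed field of characteristic zero. Let $L$ be a nef line bundle on $Y$ which is semiample on every closed subscheme $Y'\subsetneq Y$. Then $L$ is semiample in each of the following cases:
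\begin{enumerate}
\item $L$ is numerically trivial, and a positive power of $L$ has a section which is non-zero on $Y_{\red}$;
\item a positive power of $L$ has two sections which are linearly independent on $Y_{\red}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $Y$ is connected. In case (1), on each integral curve the section vanishes either identically or nowhere. Any two closed points are joined by a chain of curves, so it vanishes nowhere.

In case (2), we may assume that the sections $g_0,g_1$ lie in $H^0(Y,L)$. Let $\fb$ be their base ideal and let $\mu\colon\tilde Y\to Y$ be its blow-up. We get a morphism $\tilde Y\to\bP^1$ under which $\cO(1)$ pulls back to $\fb\cO_{\tilde Y}\otimes\mu^*L$. Every thickening of a closed fibre of this morphism is mapped by $\mu$ into the zero scheme of a power of a non-trivial linear combination of $g_0$ and $g_1$. This zero scheme is not equal to $Y$, so $L$ is semiample on it. By Theorem \ref{thm:single}, $\mu^*L$ is semiample over $\bP^1$.

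Let $h\colon\tilde Y\to T$ be the associated contraction over $\bP^1$. Thus $h_*\cO_{\tilde Y}=\cO_T$ and $\mu^*L^r\simeq h^*N$ for some $r\geq1$, where $N$ is ample over $\bP^1$. Let $H$ be the pullback of $\cO(r)$ to $T$. As $N$ is nef, $N\otimes H$ is ample. We have
\[
\fb^{ri}\cO_{\tilde Y}\otimes\mu^*L^{rj}\simeq h^*(H^i\otimes N^{j-i}),
\]
and the inclusion $\fb^r\cO_{\tilde Y}\subseteq\cO_{\tilde Y}$ is induced by a map $\gamma\colon H\to N$.

Set $\cF=R^1h_*\cO_{\tilde Y}$, and choose $c$ such that $\gamma^c$ kills all the $\gamma$-power torsion of $\cF$. Fix $k\gg0$. Then $R\mu_*(\fb^{rk}\cO_{\tilde Y})=\fb^{rk}$ by Serre's theorems, and $H^1(T,H^k\otimes N^{j-k})=0$ for all $j\geq2k$ by Fujita vanishing. For $j\geq2k$, the Leray spectral sequence shows that the natural map
\[
\alpha_i\colon H^1(Y,\fb^{ri}\otimes L^{rj})\to H^0(T,\cF\otimes H^i\otimes N^{j-i})
\]
is injective when $i=k$.

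Let $Y^{(i)}\subsetneq Y$ be the subscheme defined by $\fb^{ri}$, and take $\sigma\in H^0(Y^{(k+c)},L^{rj})$. For $0\leq i\leq k+c$, let $o_i\in H^1(Y,\fb^{ri}\otimes L^{rj})$ be the obstruction to lifting $\sigma|_{Y^{(i)}}$ to $Y$. Then $\alpha_{i-1}(o_{i-1})=\gamma\,\alpha_i(o_i)$ and $o_0=0$. So $\alpha_{k+c}(o_{k+c})$ is $\gamma$-power torsion, whence $\alpha_k(o_k)=0$ and $o_k=0$. In other words, $\sigma|_{Y^{(k)}}$ lifts to $Y$.

Since $L|_{Y^{(k+c)}}$ is semiample, we can choose $j\geq2k$ so that $L^{rj}$ has no base points on $Y^{(1)}$. Elsewhere it is generated by $g_0^{rj}$ and $g_1^{rj}$.
\end{proof}

\section{The proof of the main theorem}

Most of this section is devoted to the following case of Theorem \ref{thm:gap}. Let $A$, $\varpi$, $K$, and $\kappa$ be as in Subsection \ref{ss:dvr}, and define $\eps\geq1$ by $pA=\varpi^{\eps}A$.

\begin{proposition}\label{prop:dvr}
Let $L$ be a line bundle on a proper $A$-scheme $X$. If $\lambda=0$, then $L|_{X_K}$ is semiample.
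\end{proposition}

We construct the sections required by Proposition \ref{prop:pencil}, first in the reduced case and then in the non-reduced case.

\subsection{Reduced case}

\begin{lemma}\label{lem:newton}
Let $X$ be flat and proper over $A$, with $X_1$ reduced and $L|_{X_1}$ semiample. Let $\fp$ be a minimal prime of $R_1$, and write $F_n=F_n(\fp)$. Suppose that $F_{k-2\eps}=F_k$ for some $k>2\eps$. If $n>k$ and $F_n\neq F_k$, then $F_{n-\eps}\neq F_n$.
\end{lemma}

\begin{proof}
All the $L|_{X_i}$ are semiample by Lemma \ref{lem:automatic}. Set $\Lambda_i=(R_i)_{\fp}$ and $\Phi_i=V(X_i)\otimes_{R_i}\Lambda_i$. Then $\Phi_i$ is flat over $A/\varpi^i$, its reduction modulo $\varpi^j$ is $\Phi_j$ for $j\leq i$, and $H^0(\Phi_i,\cO)=\Lambda_i$. The ring $\Lambda_i$ is Artinian local with residue field $F_i$, and $\Lambda_1=F_1$ as $R_1$ is reduced. Let $C_i=C(F_i)$. By (V1), we can choose $A$-algebra maps $C_i\to\Lambda_i$ inducing the identity on residue fields. Put $N=2\eps+1$, so that $\varpi^NA=\varpi p^2A$.

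\smallskip
\emph{Step 1. Comparison of $C_n$ and $C_k$.}
We claim that $C_k/\varpi^N$ maps isomorphically onto $\im(\Lambda_k\to\Lambda_N)$. The map is injective because $\varpi^{N-1}\neq0$ in $\Lambda_N$. Suppose that an element of $\Lambda_k$ vanishes on $\Phi_i$, where $0\leq i<N$ and $\Phi_0=\emptyset$. By flatness it is of the form $\varpi^iu$ with $u\in\Lambda_{k-i}$. Now $u|_{\Phi_1}\in F_{k-i}=F_k$, so after subtracting an element of $\varpi^iC_k$ it vanishes on $\Phi_{i+1}$. The claim follows by induction on $i$.

Therefore $C_n\to\Lambda_n\to\Lambda_N$ factors through $C_k/\varpi^N$. By formal smoothness this lifts to a map $C_n\to C_k$. It is a finite extension of degree $[F_k:F_n]>1$, with the same uniformiser and purely inseparable residue extension.

\smallskip
\emph{Step 2. A subextension of degree $p$.}
Let $Q\subseteq Q'$ be the fraction fields of $C_n\subseteq C_k$. Apply (V2) to a Galois closure $\tilde Q$ of $Q'/Q$. We get a field $T$, with valuation ring $\cO_T$ and residue field $F_T$ separable over $F_n$. The quotient of $\cO_T\otimes_{C_n}C_k$ by a uniformiser of $T$ is the field $F_T\otimes_{F_n}F_k$. Hence $\cO_T\otimes_{C_n}C_k$ is the valuation ring of $TQ'$, and $TQ'/T$ is a non-trivial extension of ramification index one.

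Since $\Gal(\tilde Q/T)$ is a $p$-group, there is a field $T\subseteq T'\subseteq TQ'$ with $[T':T]=p$. Its residue degree is $p$, so $\cO_{T'}=\cO_T[z]$ for an element $z$ whose residue $\bar z$ is not in $F_T$. Let $f$ be the minimal polynomial of $z$ over $\cO_T$. The different is generated by $f'(z)$, which is a unit multiple of some $a\in\cO_T$. The trace of $1/a$ is then integral. It equals $p/a$, and so $a$ divides $p$.

\smallskip
\emph{Step 3. Newton's method.}
For $i\leq n$, set $\Psi_i=\Phi_i\otimes_{C_n}\cO_T$. This is flat over $A/\varpi^i$, and its ring of functions is $\Lambda_i\otimes_{C_n}\cO_T$. By Steps 1 and 2, $z$ defines a function on $\Psi_N$ such that $f(z)=0$ and $f'(z)$ is a unit multiple of $a$.

On an affine open subset of $\Psi_n$, lift $z$ to a function $z_0$. Then $f(z_0)=\varpi pa\,b$ for some function $b$, and $f'(z_0)=au$ for a unit $u$. Taylor expansion gives a polynomial $q$ such that
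\[
f(z_0+\varpi p\,y)=\varpi pa\,\big(b+uy+\varpi q(y)\big).
\]
As $\varpi$ is nilpotent, the last factor has a root. Thus, locally on $\Psi_n$, the polynomial $f$ has a root congruent to $z$ modulo $\varpi p$.

If $z_1$ and $z_2$ are two such roots, then $0=f(z_1)-f(z_2)$ is a unit multiple of $a(z_1-z_2)$. Hence $p(z_1-z_2)=0$, and $z_1=z_2$ on $\Psi_{n-\eps}$ by flatness. The local roots therefore glue to an element of $\Lambda_{n-\eps}\otimes_{C_n}\cO_T$, whose image in $F_1\otimes_{F_n}F_T$ is $\bar z$. So $\bar z\in F_{n-\eps}\otimes_{F_n}F_T$. Since $\bar z\notin F_T$, we conclude that $F_{n-\eps}\neq F_n$.
\end{proof}

\begin{proposition}\label{prop:reduced}
Let $X\neq\emptyset$ be flat and proper over $A$, with $X_1$ reduced and $\lambda=0$. Then $L|_{X_{\overline K}}$ satisfies condition (1) or (2) of Proposition \ref{prop:pencil}.
\end{proposition}

\begin{proof}
Let $\fp$ be a minimal prime of $R_1$, and suppose that $F_n=F_n(\fp)$ does not stabilise. Then $F_{n-2\eps}\neq F_n$ for all $n\gg0$. Indeed, either this holds for every $n>2\eps$, or Lemma \ref{lem:newton} applies with some fixed $k$ and all large $n$. It follows that $\log_p[F_1:F_n]\geq n/(2\eps)-O(1)$. As $\fp$ is homogeneous, Lemma \ref{lem:residue}(1) gives $\lambda>0$, a contradiction.

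Since $(B_n)_{\fp}=F_n(\fp)$, there is thus an $n_0$ such that $B_n/B_{n+1}$ vanishes at all minimal primes for $n\geq n_0$. By flatness, the modules $M_n^j$ with $j\geq n-1$ are all identified with
\[
\overline M_n=\im\big(\varpi^{n-1}\colon H^1_*(\cO_{X_1})\to H^1_*(\cO_{X_n})\big).
\]
By Lemma \ref{lem:obstruction}, the kernel of $\overline M_{n_0}\to\overline M_n$ has a filtration with quotients $B_i/B_{i+1}$ for $n_0\leq i<n$. So it is contained in the graded submodule $N\subseteq\overline M_{n_0}$ of elements vanishing at all minimal primes. Using \eqref{eq:formal} and the flatness of $X$, we get
\[
h^0(X_K,L^m)=\dim_\kappa\bigcap_n(B_n)_m\geq\dim_\kappa(B_{n_0})_m-\dim_\kappa N_m .
\]

Set $d=\dim R_1\geq1$. The Hilbert series of $B_{n_0}$ has a pole of order $d$ at $t=1$. That of $N$ has a pole of smaller order, as $N$ is a finite $R_{n_0}$-module of dimension less than $d$. Hence
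\[
\liminf_{t\to1^-}\,(1-t)^d\sum_mh^0(X_K,L^m)\,t^m>0 .
\]
Note that $X_{\overline K}$ is reduced. If $d\geq2$, then $h^0(X_K,L^m)$ is unbounded, so (2) holds. If $d=1$, then $L$ is numerically trivial on $X_1$, hence on $X_{\overline K}$, and (1) holds.
\end{proof}

\subsection{Non-reduced case}

\begin{proposition}\label{prop:nonreduced}
Let $X\neq\emptyset$ be flat and proper over $A$ with $\lambda=0$. Let $X'\subseteq X$ be an $A$-flat closed subscheme defined by an ideal $\cJ$ with $\cJ^2=0$, and suppose that $L|_{X'}$ is semiample. Then $L|_{X_{\overline K}}$ satisfies condition (1) or (2) of Proposition \ref{prop:pencil}.
\end{proposition}

\begin{proof}
Set $R=R(X')$ and $M=H^1_*(\cJ)$, which is a finite $R$-module. The connecting map $\delta\colon R\to M$ is an $A$-linear derivation, and its kernel consists of the sections which lift to $X$. Let $d=\dim R_K\geq1$, and choose a Noether normalisation $P=K[x_1,\dots,x_d]\subseteq R_K$. Let $\fq$ be a minimal prime of $R$ with $\dim(R/\fq)_K=d$. Set $D=R/\fq$ and $E=\Frac D$.

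The Artinian local ring $R_{\fq}$ is a direct factor of $R_K\otimes_PK(x)$, and $M_{\fq}$ is the corresponding factor of $M_K\otimes_PK(x)$. The localisation of $\delta$ respects these factors. By Hensel's lemma, the projection $\rho\colon R_{\fq}\to E$ has a $K(x)$-algebra section. This makes $R_{\fq}$ and $M_{\fq}$ into finite dimensional $E$-vector spaces.

Let $\cD=E\langle\partial_{x_1},\dots,\partial_{x_d}\rangle$ be the ring of differential operators of $E/K$. It is a left and right Noetherian domain, so it has a skew field of fractions. After choosing bases, $\delta\colon R_{\fq}\to M_{\fq}$ is given by a matrix over $\cD$, and $\rho$ by a row. Over the skew field, either $\rho$ is a left linear combination of the rows of $\delta$, or some column is killed by $\delta$ but not by $\rho$. Clearing denominators, we find that one of the following holds.
\begin{enumerate}
\item[(a)] There are $0\neq\Theta\in\cD$ and a differential operator $\Xi\colon M_{\fq}\to E$ with $\Theta\circ\rho=\Xi\circ\delta$.
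\item[(b)] There is a differential operator $U\colon E\to R_{\fq}$ with $\delta\circ U=0$ and $\rho\circ U\neq0$.
\end{enumerate}

\begin{claim}
Case (a) does not occur.
\end{claim}

\begin{proof}
Suppose that it does. All the constants $c_i$ below are independent of $n$. Let $\Sigma$ be the finite set of valuations of $E$ given by the height one primes containing $\varpi$ in the normalisation of $D$. We normalise $w\in\Sigma$ by $w(\varpi)=1$ and denote its valuation ring by $\cO_w$.

First, there is a constant $c_1$ such that
\begin{equation}\label{eq:bounded}
w(\Xi(\mu))\geq-c_1\qquad\text{for all }\mu\in M\text{ and }w\in\Sigma .
\end{equation}
Indeed, in $R_{\fq}$ each of the finitely many generators of the $A$-algebra $R$ is the sum of an element of $\cO_w$ and a nilpotent element. So the images of $R$ in $R_{\fq}$ and of $M$ in $M_{\fq}$ lie in finite $\cO_w$-modules. Further, $\cO_w$ is essentially of finite type over $A$, so every element of $\cD$ preserves $\cO_w$ after multiplication by a power of $\varpi$. This gives \eqref{eq:bounded}.

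Next, we construct approximate solutions of $\delta g=0$. Choose $c_2$ such that $\varpi^{c_2}$ kills the $\varpi$-power torsion of the finite $R$-module $H^1_*(\cO_{X'})$. For $n>c_2$, the restriction to $X'_{n-c_2}$ of any section on $X'_n$ then lifts to $X'$. Pick $m$ with $v_p(m)=e(n)$ such that $L^m|_{X_n}$ is base point free. It follows that $L^m|_{X'}$ is generated by sections whose restrictions to $X'_{n-c_2}$ extend to $X_{n-c_2}$. By flatness $\dim R/\varpi=d$, and $\kappa$ is infinite, so we can find $d$ such sections $g_1,\dots,g_d$ with no common zero. Each $\delta g_i$ vanishes in $H^1_*(\cJ/\varpi^{n-c_2}\cJ)$, and so lies in $\varpi^{n-c_2}M$; here we use that $X'$ and $\cJ$ are flat over $A$. We write $g_i$ also for its image in $D$. The Leibniz rule, (a), and \eqref{eq:bounded} give
\begin{equation}\label{eq:small}
w(\Theta(g^\beta))\geq n-c_1-c_2
\end{equation}
for every monomial $g^\beta$ and every $w\in\Sigma$.

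By Lemma \ref{lem:finite}, $D$ is finite over $A[g]=A[g_1,\dots,g_d]$, which is therefore a polynomial ring. The set $\Sigma$ is the set of extensions to $E$ of the Gauss valuation of $K(g)$. The corresponding local degrees add up to $[E:K(g)]$, which divides $m^d\deg D_K$ by Lemma \ref{lem:degree}. Hence some $w\in\Sigma$ has local degree $\ell$ with
\[
v_p(\ell)\leq d\,e(n)+c_3 .
\]
The local trace of $1/(\varpi\ell)$ is $1/\varpi$, which is not integral, so $\varpi\ell$ lies in the different at $w$. By (V3), it annihilates the finite length module $\Omega_{\cO_w/A[g]}$. Therefore the derivations $\varpi\ell\,\partial_{g_i}$ preserve $\cO_w$.

Let $r$ be the order of $\Theta$, and write $\Theta=\sum_{|\alpha|\leq r}a_\alpha\partial_g^\alpha$. We have
\[
\alpha!\,a_\alpha=\sum_{\beta\leq\alpha}\binom{\alpha}{\beta}(-g)^{\alpha-\beta}\,\Theta(g^\beta),
\]
so $w(a_\alpha)\geq n-c_4$ by \eqref{eq:small}. Fix $h\in D$, independently of $n$, with $\Theta(h)\neq0$. Then
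\[
w(\Theta(h))\geq n-c_4-r\,w(\varpi\ell)\geq n-rd\eps\,e(n)-c_5 .
\]
The left-hand side is bounded, as $\Sigma$ is finite. This contradicts $\lambda=0$.
\end{proof}

So (b) holds, and it remains to clear denominators. Observe that if an operator $\sum_{|\alpha|\leq r}u_\alpha\partial_x^\alpha$ from $P$ to a $P$-module is precomposed with multiplication by $b^{r+1}$, where $b\in P$, then the new coefficients lie in $\sum_\alpha bPu_\alpha$. Applying this to $U$ with a suitable $b\neq0$, we may assume that the coefficients of $U$ lift to $R_K$. We get an operator $U'\colon P\to R_K$. The coefficients of $\delta\circ U'\colon P\to M_K$ are $P$-torsion, since $\delta\circ U=0$. Applying the observation once more, we may assume that $\delta\circ U'=0$. Throughout, $\Theta':=\rho\circ U'$ remains a non-zero element of $\cD$.

Let $D'\subseteq D_K$ be the graded subalgebra which is the image of $R(X_K)$. It contains $\Theta'(P)$. If its transcendence degree over $K$ were less than $d$, then a non-zero derivation $\theta$ of $E/K$ would kill it. We would get $\theta\Theta'=0$ in the domain $\cD$, which is absurd. Hence some positive power of $L$ has $d$ sections on $X_K$ whose images in $E$ are algebraically independent. If $d\geq2$, then (2) holds. If $d=1$, then the semiample line bundle $L|_{X'_K}$ is numerically trivial, and (1) holds.
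\end{proof}

\subsection{General case}

\begin{proof}[Proof of Proposition \ref{prop:dvr}]
As $L|_{X_1}$ is semiample, $L|_{X_{\overline K}}$ is nef. Suppose that it is not semiample, and let $Y\subseteq X_{\overline K}$ be a minimal closed subscheme on which $L$ is not semiample. Extend $K$ so that $Y$ is defined over it, and replace $X$ by the scheme theoretic closure of $Y$. This preserves the condition $\lambda=0$, as noted in Subsection \ref{ss:thick}. Now $X$ is flat and $X_{\overline K}=Y$.

If $X_K$ is reduced, then by Theorem \ref{thm:BLR} we may also assume that $X_1$ is reduced. Proposition \ref{prop:reduced} then applies.

Otherwise, choose a non-zero ideal $\cJ_K\subseteq\cO_{X_K}$ of square zero. Its preimage $\cJ\subseteq\cO_X$ has square zero and defines a flat subscheme $X'$. The line bundle $L$ is semiample on $X'_K$ by the minimality of $Y$, and hence on $X'$ by Theorem \ref{thm:Wit}. Proposition \ref{prop:nonreduced} then applies.

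In both cases $L|_Y$ is semiample by Proposition \ref{prop:pencil}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
In residue characteristic zero this follows from Theorem \ref{thm:single}, so let $p>0$. By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA} and faithfully flat descent, we may assume that $S=\Spec A$ with closed point $s$, where $(A,\fm,\kappa)$ is a complete Noetherian local ring and $\kappa$ is algebraically closed.

By Theorem \ref{thm:single}, applied at the closed points of $\Spec A[1/p]$, it is enough to show that $L$ is semiample over $A[1/p]/\fn^k$ for every maximal ideal $\fn\subseteq A[1/p]$ and every $k\geq1$. Let $\bar A$ be the image of $A$ in this ring. It is a $p$-torsion-free Noetherian local ring with $\bar A[1/p]$ Artinian, so it has dimension one by the Artin--Tate theorem (\cite[$0_{\mathrm{IV}}$, 16.3.3]{EGA}). Therefore $\fm^a\bar A\subseteq p\bar A$ for some $a\geq1$, and $\bar A$ is finite over the ring of Witt vectors $W(\kappa)$.

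The scheme $\bar X=X\otimes_A\bar A$ is proper over $W(\kappa)$, and its reduction modulo $p^n$ is a closed subscheme of $X_{s,an}$. Thus its function $e$ satisfies $e(n)\leq e_s(an)$. Since $e_s$ is non-decreasing and $\lambda_s=0$, we get $\liminf e(n)/n=0$. By Proposition \ref{prop:dvr}, $L$ is semiample on $\bar X_{\bQ}=X\otimes_AA[1/p]/\fn^k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $L$ is semiample over $S$, then (1) holds and every $e_s$ is bounded, which gives (2). Conversely, by (2) and Theorem \ref{thm:gap}, $L$ is semiample over the local ring of every point of $S_{\bQ}$. Hence $L|_{X_{\bQ}}$ is semiample over $S_{\bQ}$. This property and (1) persist after base change to the completed local rings of $S$, which are excellent. By Theorem \ref{thm:Wit}, $L$ is semiample over each of them, and so over $S$ by faithfully flat descent.
\end{proof}

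\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) holds because every point of $S$ specialises to a closed point. In (2), if $L$ is not semiample, then $\lambda_s>0$ by Theorem \ref{thm:main}. The upper bound is Lemma \ref{lem:automatic}.
\end{proof}

We finish with the examples announced in the introduction. The first is standard (cf.\ \cite[Section 7]{CT}).

\begin{example}\label{ex:elliptic}
Let $X$ be an elliptic curve over a complete discrete valuation ring $(A,\fm)$, with origin $O$, and fix $N\geq1$. The kernel $G_N$ of $X(A)\to X(A/\fm^N)$ is uncountable, so it contains a non-torsion point $P$. The line bundle $L=\cO_X(P-O)$ is trivial on $X_N$, but it is not semiample.
\begin{enumerate}
\item Take $A=\bC[[t]]$. Then no order of thickening depending only on $X\to S$ suffices in Theorem \ref{thm:single}.
\item Take $A=\bF_p[[t]]$. Then $e(n)\leq\lceil\log_pn\rceil$ by Lemma \ref{lem:automatic}. So boundedness cannot be replaced by $\lambda_s=0$ in Theorem \ref{thm:single}, and the non-closed points are needed in Theorem \ref{thm:main}(1).
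\item Take $A$ of mixed characteristic with $pA=\fm^{\eps}$, and take $N\geq\eps$. The formal group law gives $pG_j\subseteq G_{j+\eps}$ for $j\geq\eps$, and so $\lambda\leq1/\eps$. As $\eps$ is arbitrary, no positive absolute constant can replace $0$ in Theorem \ref{thm:main}(2) or Theorem \ref{thm:gap}.
\end{enumerate}
\end{example}

Thickenings of arbitrarily high order are needed in characteristic zero even when $L$ is semiample on all fibres.

\begin{example}\label{ex:pinch}
Let $S=\Spec\bC[[t]]$ and $N\geq1$. Construct $X$ from $\bP^1_S\times_S\bP^1_S$ by identifying the disjoint sections $(0,0)$ and $(t^{N+1},\infty)$. Descend $\cO(1,0)$ to a line bundle $L$ on $X$ using the unit $1+t^N$. After any affine base change, the sections of $L^m$ are the polynomials $g(x)$ of degree at most $m$ with
\[
g(t^{N+1})=(1+t^N)^m\,g(0).
\]
On $X_N$, the sections $1$ and $x$ generate $L$. On the generic fibre, $L^2$ is generated by $x(x-t^{N+1})$ and the linear solution with $g(0)=1$. On $X_{N+1}$, the condition reads $mt^Ng(0)=0$, so every section of every positive power of $L$ vanishes along $x=t=0$. Thus $L$ is not semiample.
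\end{example}

\end{document}
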